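\documentclass{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\yb}{{\bar y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title[Loeper's theorem in metric spaces]{Loeper's theorem in metric spaces:\\ Synthetic curvature bounds and sub-Riemannian transport}
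\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loeper showed that on a Riemannian manifold, continuity of optimal transport maps forces nonnegative sectional curvature. We extend this theorem to all proper geodesic metric spaces, assuming nothing about smoothness, dimension or curvature: if quadratic optimal transport between continuous positive densities is always given by a continuous map, then the space is nonnegatively curved in the sense of Alexandrov. A smooth, nondegenerate, strictly convex function of the distance forces in the same way an explicit lower curvature bound, while the cost $d^p$ with $1<p\neq2$ forces the space to be an interval or a circle. This settles in the negative the continuity problem for optimal maps on every complete sub-Riemannian or reversible Finsler manifold that is not Riemannian, and in particular on the Heisenberg group. The proof builds on the variational c-segments of L\'eger, Todeschi and Vialard.
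\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The regularity problem in optimal transport asks on which spaces the optimal map between two smooth positive densities is always continuous. Its link with curvature was discovered by Loeper \cite{Loeper09}. He proved that continuity requires the Ma--Trudinger--Wang (MTW) condition \cite{MTW}, and that for a squared Riemannian distance this condition contains the nonnegativity of the sectional curvature. Optimal maps have since been constructed on many spaces which are not Riemannian manifolds. In this paper we show that Loeper's obstruction is present on all proper geodesic spaces, and we use it to solve the regularity problem in sub-Riemannian and reversible Finsler geometry.

\subsection{The Riemannian case}

For the squared distance on a closed Riemannian manifold, the continuity problem is now well understood. Continuity holds on flat tori \cite{Cordero}, on spheres \cite{Loeper11} and on products of spheres \cite{FKM}. Kim \cite{Kim} showed that nonnegative curvature does not imply the MTW condition. Figalli, Rifford and Villani \cite{FRV} proved that continuity requires both the weak MTW condition and the convexity of the injectivity domains; see also \cite[Chapter 12]{Villani09}. Two recent preprints \cite{OpenAI1,OpenAI2} close the circle: the weak MTW condition implies this convexity, and it implies H\"older continuity of the optimal maps between densities bounded away from zero and infinity.

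\subsection{Beyond Riemannian manifolds}

Optimal maps were constructed on the Heisenberg group by Ambrosio and Rigot \cite{AR}, and on large classes of sub-Riemannian manifolds by Agrachev and Lee \cite{AL} and by Figalli and Rifford \cite{FR}. They also exist on Finsler manifolds \cite{Ohta}, on Alexandrov spaces \cite{Bertrand} and on $\mathrm{RCD}(K,N)$ spaces \cite{GRS}. Much less is known about their regularity. Figalli and Rifford obtained almost everywhere approximate differentiability in the Heisenberg group, and Han and Zhu \cite{HZ} recently studied stability with respect to the data. As far as we know, it has remained open whether some genuinely sub-Riemannian structure has continuous optimal maps for all smooth positive densities. We refer to \cite{FR,Rifford} for the background of this question.

Loeper's argument does not apply here, because it finds the curvature in four derivatives of the cost on the diagonal. On the diagonal a squared Finsler distance is in general not $C^2$, and a squared sub-Riemannian distance is not even semiconcave. One may try to compute the MTW tensor elsewhere in a given example, but this gives no general statement, and in a metric space there is no tensor to compute.

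\subsection{Variational c-segments}

L\'eger, Todeschi and Vialard \cite{LTV} observed that conditions of MTW type make sense with no derivative at all, because the inequality they impose along a c-segment also determines the c-segment. Given $x_0,x_1,\yb$, they ask for a path from $x_0$ to $x_1$ along which
\[
x\longmapsto c(x,\yb)-c(x,y)
\]
stays, for every $y$, either below the chord (nonnegative cross-curvature, NNCC) or below the maximum of its endpoint values (Loeper's maximum principle, LMP). They proved that a geodesic space which is NNCC for $d^2$ has nonnegative curvature in the sense of Alexandrov \cite[Section 2.3]{LTV}. Their proof tests the inequality at $y=x$, which pins the path to a geodesic. Related metric formulations are due to Villani \cite{Villani08} and to Lebedeva, Petrunin and Zolotov \cite{LPZ}, who work with Riemannian manifolds when comparing them with the MTW condition.

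This result of \cite{LTV} gives no obstruction to regularity, since continuity of optimal maps does not imply NNCC. What continuity does imply is a weak form of LMP. We show that this weak form already suffices.

\subsection{Description of our main results}

Let $(X,d)$ be a geodesic space. We consider costs $c=\ell(d)$, where the \emph{profile} $\ell\colon\R\to\R$ is even, strictly convex, of class $C^1$, and vanishes at $0$. We call $\ell$ \emph{nondegenerate} if moreover $\ell\in C^4(\R)$ and $\ell''(0)>0$, and we then set
\begin{equation}\label{eq:kappa}
\kappa_\ell\coloneqq\frac{\ell^{(4)}(0)}{2\,\ell''(0)}\,.
\end{equation}
For instance $\kappa_\ell=0$ for $\ell(r)=r^2$, and $\kappa_\ell=-1$ for $\ell(r)=\log\cosh r$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a proper geodesic space, $m$ a locally finite Borel measure with full support, and $c=\ell(d)$. Suppose that any two probability measures with continuous positive densities with respect to $m$ and finite transport cost admit an optimal plan induced by a continuous map.
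\begin{enumerate}[(i)]
\item If $\ell(r)=r^2$, then $X$ has nonnegative curvature in the sense of Alexandrov. More generally, if $\ell$ is nondegenerate, then $X$ has curvature at least $\kappa_\ell$.
\item If $\ell(r)=|r|^p$ with $1<p<\infty$ and $p\neq2$, then $X$ is isometric to an interval or a circle.
\end{enumerate}
When $X$ is a smooth manifold and $d$ induces its topology, it is enough to make the assumption for smooth positive densities.
\end{theorem}

The geometric part of the proof occupies Section \ref{sec:loeper}. In Section \ref{ssec:def} we introduce \emph{Loeper spaces}, by replacing the path in LMP with a connected set. In Section \ref{ssec:geod} we prove that in such a space geodesics do not branch, and that they satisfy the maximum principle for every base point lying on them. For the cost $d^2$ this amounts to Toponogov's comparison for triangles whose two base angles are acute. In Section \ref{ssec:curv} we remove this restriction by using the maximum principle twice, once along each side of a hinge. Along geodesics, the bound by the maximum thus improves by itself to the bound by the chord:

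\begin{theorem}\label{thm:equiv}
A geodesic space has nonnegative curvature in the sense of Alexandrov if and only if, for every geodesic $\gamma$, every point $\yb$ on $\gamma$ and every point $y$, the function $s\mapsto d^2(\gamma_s,\yb)-d^2(\gamma_s,y)$ is quasi-convex.
\end{theorem}

Powers of the distance are treated in Section \ref{ssec:powers}. In Section \ref{sec:transport} we show that when a proper geodesic space is not a Loeper space, continuity fails on an open set of data. This step adapts Loeper's construction, and it requires neither existence nor uniqueness of optimal maps. Applications are collected in Section \ref{sec:examples}, the main one being:

\begin{corollary}\label{cor:subfinsler}
Let $M$ be a complete sub-Riemannian, reversible Finsler or sub-Finsler manifold of dimension at least two which is not Riemannian. Let $\ell$ be nondegenerate, or let $\ell(r)=|r|^p$ with $p>1$. Then there are two smooth positive probability densities on $M$, with finite transport cost for $\ell(d)$, between which no optimal plan is induced by a continuous map.
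\end{corollary}

The densities are positive on all of $M$, so the shape of their supports plays no role. Together with the Riemannian results recalled above, this identifies all the closed sub-Finsler manifolds on which optimal transport is continuous (Corollary \ref{cor:classification}).

\subsection{Perspectives}

\subsubsection*{The converse implication}
Theorem \ref{thm:main} gives necessary conditions only. It is natural to ask whether optimal maps are continuous on every compact finite-dimensional Loeper space endowed with its Hausdorff measure. We do not address this question. Such a statement would contain both \cite{OpenAI2} and Caffarelli's boundary regularity for convex bodies \cite{Caffarelli}.

\subsubsection*{Nonsymmetric costs}
We use the symmetry of the distance throughout. Irreversible Finsler metrics and Lorentzian costs are therefore not covered.

\section{Loeper's maximum principle in geodesic spaces}\label{sec:loeper}

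\subsection{Loeper spaces}\label{ssec:def}

By a \emph{geodesic} we mean a distance-preserving map $s\mapsto\gamma_s$ from a compact interval to $X$. The space is \emph{geodesic} if any two points are joined by a geodesic, and \emph{proper} if its closed balls are compact. In this section $(X,d)$ is a geodesic space, $\ell$ is a profile and $c(x,y)=\ell(d(x,y))$. Note that $\ell'$ is strictly increasing with $\ell'(0)=0$, so that $\ell$ is strictly increasing on $[0,\infty)$.

Given $x_0,x_1,\yb\in X$, let us collect all the points through which an LMP path is allowed to pass:
\begin{equation}\label{eq:S}
S(x_0,x_1;\yb)\coloneqq\Big\{x\in X:\ \forall y\in X,\quad c(x,\yb)-c(x,y)\leq\max_{i=0,1}\,[c(x_i,\yb)-c(x_i,y)]\Big\}.
\end{equation}
This set is closed and contains $x_0$ and $x_1$.

\begin{definition}[Loeper space]\label{def:loeper}
We say that $(X,c)$ is a \emph{Loeper space} if for all $x_0,x_1,\yb\in X$, the points $x_0$ and $x_1$ lie in the same connected component of $S(x_0,x_1;\yb)$.
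\end{definition}

Condition LMP of \cite[Section 2.1]{LTV} asks for a continuous path from $x_0$ to $x_1$ inside this set, and so it implies Definition \ref{def:loeper}. Let us look at two model cases.

\begin{example}[Hilbert spaces]
If $X$ is a convex subset of a Hilbert space and $c=d^2$, then $c(x,\yb)-c(x,y)$ is affine in $x$. Hence $S(x_0,x_1;\yb)$ contains the segment $[x_0,x_1]$.
\end{example}

\begin{example}[Hyperbolic space]\label{ex:hyperbolic}
Take $\ell=\log\cosh$ on hyperbolic space, a cost studied by Lee and Li \cite{LeeLi}. In the hyperboloid model, $\exp(c(x,\yb)-c(x,y))$ is a ratio of two linear forms in $x$ which are positive on the hyperboloid. Every point of the geodesic from $x_0$ to $x_1$ is a combination of $x_0$ and $x_1$ with nonnegative coefficients, so the ratio stays between its values at $x_0$ and $x_1$. We obtain a Loeper space of constant curvature $\kappa_\ell=-1$.
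\end{example}

Our first tool is the choice $y=x$ in \eqref{eq:S}, which we borrow from \cite[Section 2.3]{LTV}. In the Euclidean case it confines $S$ to the two balls with diameters $[\yb,x_0]$ and $[\yb,x_1]$.

\begin{lemma}\label{lem:thales}
For each $x\in S(x_0,x_1;\yb)$ there is $i\in\{0,1\}$ such that
\begin{equation}\label{eq:thales}
c(x,\yb)+c(x,x_i)\leq c(x_i,\yb)\,.
\end{equation}
Inequality \eqref{eq:thales} implies $d(x,\yb)\leq d(x_i,\yb)$, with equality only if $x=x_i$. It also implies $d(x,x_i)\leq d(x_i,\yb)$, with equality only if $x=\yb$.
\end{lemma}
\begin{proof}
Take $y=x$ in \eqref{eq:S}, and use that $\ell(0)=0$ and that $\ell$ is strictly increasing on $[0,\infty)$.
\end{proof}

\subsection{Geodesics satisfy the maximum principle}\label{ssec:geod}

Recall that a function $F$ on an interval is \emph{quasi-concave} if $F(s)\geq\min\{F(a),F(b)\}$ whenever $a\leq s\leq b$. We introduce the following condition.
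\begin{enumerate}[(GMP)]
\item[(GMP)] For every geodesic $\gamma\colon[\alpha,\beta]\to X$, every $t\in[\alpha,\beta]$ and every $y\in X$, the function
\[
F(s)\coloneqq c(\gamma_s,y)-c(\gamma_s,\gamma_t)=\ell(d(\gamma_s,y))-\ell(s-t)
\]
is quasi-concave on $[\alpha,\beta]$.
\end{enumerate}
Equivalently, $\gamma([a,b])\subset S(\gamma_a,\gamma_b;\gamma_t)$ for all $a<b$ and $t$ in $[\alpha,\beta]$. The aim of this subsection is to prove:

\begin{proposition}[Loeper$\implies$GMP]\label{prop:gmp}
Every geodesic Loeper space satisfies \textup{(GMP)}.
\end{proposition}

Definition \ref{def:loeper} provides some connected set, and we have to identify it with a prescribed geodesic. For this we first rule out branching.

\begin{lemma}[Geodesics do not branch]\label{lem:branch}
In a Loeper space, let $w,\yb,x_0,x_1$ satisfy
\[
d(w,\yb)=u>0,\qquad d(\yb,x_0)=d(\yb,x_1)=\rho,\qquad d(w,x_0)=d(w,x_1)=u+\rho\,.
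\]
Then $x_0=x_1$.
\end{lemma}
\begin{proof}
Let $x\in S(x_0,x_1;\yb)$ and set $e=d(x,\yb)$. The triangle inequality and the choice $y=w$ in \eqref{eq:S} give
\[
\ell(e+u)-\ell(e)\geq c(x,w)-c(x,\yb)\geq\ell(\rho+u)-\ell(\rho)\,.
\]
Since $r\mapsto\ell(r+u)-\ell(r)$ is strictly increasing, we get $e\geq\rho$. By Lemma \ref{lem:thales}, $x$ is then equal to $x_0$ or to $x_1$. Thus $S(x_0,x_1;\yb)=\{x_0,x_1\}$, and these two points lie in the same component only if they coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gmp}]
The inequality to be proved is continuous in $t$, so we may assume $\alpha<t<\beta$. Fix $a<b$ in $[\alpha,\beta]$. Write $S=S(\gamma_a,\gamma_b;\gamma_t)$, and let $K$ be the component of $S$ which contains $\gamma_a$ and $\gamma_b$.

\emph{The case $t\leq a$.} Let $x\in S$ and $\rho=d(x,\gamma_t)$. By Lemma \ref{lem:thales} there is $e\in\{a,b\}$ such that $\rho\leq e-t$ and $d(x,\gamma_e)\leq e-t$. Therefore
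\[
\rho\leq b-t,\qquad d(x,\gamma_b)\leq b-t\,.
\]
On the other hand $d(\gamma_\alpha,\gamma_b)>b-t$. A geodesic from $\gamma_\alpha$ to $x$ thus contains a point $y$ with $d(y,\gamma_b)=b-t$. By the triangle inequality this point satisfies
\[
d(y,\gamma_a)\geq a-t,\qquad d(y,\gamma_\alpha)\geq t-\alpha\,.
\]
In particular $c(\gamma_a,\gamma_t)\leq c(\gamma_a,y)$ and $c(\gamma_b,\gamma_t)=c(\gamma_b,y)$. Testing \eqref{eq:S} at $y$ we obtain $c(x,\gamma_t)\leq c(x,y)$, that is
\[
\rho\leq d(x,y)=d(\gamma_\alpha,x)-d(\gamma_\alpha,y)\leq d(\gamma_\alpha,x)-(t-\alpha)\,.
\]
The reverse inequality is the triangle inequality, so $d(\gamma_\alpha,x)=t-\alpha+\rho$. Lemma \ref{lem:branch}, applied to the points $\gamma_\alpha,\gamma_t,x,\gamma_{t+\rho}$, now gives $x=\gamma_{t+\rho}$. We have shown that $S\subset\gamma([t,b])$. As $K$ is a connected subset of this arc containing $\gamma_a$ and $\gamma_b$, it contains $\gamma([a,b])$.

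\emph{The case $b\leq t$} follows by reversing the orientation of $\gamma$.

\emph{The case $a<t<b$.} For $e\in\{a,b\}$ consider the closed set
\[
A_e=\{x\in X: c(x,\gamma_t)+c(x,\gamma_e)\leq c(\gamma_e,\gamma_t)\},
\]
which contains $\gamma_e$. By Lemma \ref{lem:thales} these two sets cover $K$. Since $K$ is connected, there is a point $x\in K\cap A_a\cap A_b$. If $x\neq\gamma_t$, the same lemma gives $d(x,\gamma_a)<t-a$ and $d(x,\gamma_b)<b-t$, which contradicts $d(\gamma_a,\gamma_b)=b-a$. Hence $\gamma_t\in S$, that is $F(t)\geq\min\{F(a),F(b)\}$ for every $y$. The first two cases, applied on $[t,b]$ and on $[a,t]$, extend this bound to all $s\in[a,b]$.
\end{proof}

\subsection{Loeper spaces have curvature bounded below}\label{ssec:curv}

Let us recall the definition of lower curvature bounds. For $\kappa\in\R$, let $\sn_\kappa$ solve $\sn_\kappa''+\kappa\sn_\kappa=0$ with $\sn_\kappa(0)=0$ and $\sn_\kappa'(0)=1$. Let $\md_\kappa(r)=\int_0^r\sn_\kappa$, so that $\sn_\kappa'=1-\kappa\md_\kappa$. Set $\varpi_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$ and $\varpi_\kappa=\infty$ otherwise. Consider a geodesic $\gamma\colon[a,b]\to X$ and a point $y$ such that the triangle $(\gamma_a,\gamma_b,y)$ has perimeter less than $2\varpi_\kappa$. We say that $(\gamma,y)$ satisfies the \emph{$\kappa$-comparison} if
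\begin{equation}\label{eq:comparison}
h(s)\coloneqq\md_\kappa(d(\gamma_s,y))\geq\bar h(s)\qquad\text{for all }s\in[a,b]\,,
\end{equation}
where $\bar h''+\kappa\bar h=1$ and $\bar h=h$ at $a$ and $b$. The space has \emph{curvature at least $\kappa$} in the sense of Alexandrov if all such pairs satisfy the $\kappa$-comparison. For $\kappa=0$ this says that $d^2(\gamma_s,y)-s^2$ is concave along every geodesic.

We will use Toponogov's globalization theorem \cite{BGP}, \cite[Chapter 8]{AKP} in the following form. If $X$ is a complete geodesic space and there is $r_0>0$ such that the $\kappa$-comparison holds whenever $\gamma$ lies in $B(y,r_0)$, then $X$ has curvature at least $\kappa$.

\begin{theorem}[GMP$\implies$curvature bound]\label{thm:curv}
Let $(X,d)$ be a geodesic space satisfying \textup{(GMP)} for the cost $\ell(d)$. If $\ell(r)=r^2$, then $X$ has nonnegative curvature. If $\ell$ is any nondegenerate profile and $X$ is complete, then $X$ has curvature at least $\kappa_\ell$.
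\end{theorem}

Condition (GMP) only sees those points $y$ whose ``projection'' onto $\gamma$ falls between the endpoints of $\gamma$, and geodesics need not be extendable. To get around this we first replace $y$ with a point close to $\gamma$, on a geodesic leading to $y$. This is the content of the next lemma, which holds for every profile.

\begin{lemma}[Hinge estimate]\label{lem:hinge}
Assume \textup{(GMP)}. Let $\gamma\colon[-\delta,\delta]\to X$ be a geodesic and $y$ a point with $R\coloneqq d(\gamma_0,y)>0$. Suppose that for some $\lambda\in(0,1]$,
\[
d(\gamma_s,y)\geq R+\lambda s+o(s)\qquad\text{as }s\downarrow0\,.
\]
Let $\sigma\colon[0,R]\to X$ be a geodesic from $\gamma_0$ to $y$. Given $0<b<\min\{\delta,R\}$, define $\tau\in(0,b]$ by $\ell'(\tau)=\lambda\ell'(b)$. Then for all $a\in(0,\delta]$,
\begin{equation}\label{eq:hinge}
\ell(d(\gamma_{-a},\sigma_b))\leq\ell(b)+\ell(\tau-a)-\ell(\tau)\,.
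\end{equation}
\end{lemma}
\begin{proof}
Let $t\in(0,\tau)$. Since $-t\in[-\delta,\delta]$, the function $F(s)=\ell(d(\gamma_s,\sigma_b))-\ell(s+t)$ is quasi-concave. By the triangle inequality,
\[
d(\gamma_s,\sigma_b)\geq d(\gamma_s,y)-(R-b)\geq b+\lambda s+o(s)\,,
\]
and therefore
\[
F(s)-F(0)\geq\big(\lambda\ell'(b)-\ell'(t)\big)s+o(s)>0
\]
for small $s>0$. As $F(0)\geq\min\{F(-a),F(s)\}$, we must have $F(-a)\leq F(0)$. Letting $t\uparrow\tau$ gives \eqref{eq:hinge}.
\end{proof}

We now apply (GMP) along the other side $\sigma$ of the hinge, in order to carry \eqref{eq:hinge} from $\sigma_b$ back to $y$. The outcome is a Hessian bound for the distance function, valid at every distance.

\begin{proposition}[Hessian comparison]\label{prop:hessian}
Assume \textup{(GMP)} with $\ell$ nondegenerate. Let $\gamma\colon[-\delta,\delta]\to X$ be a geodesic and $y$ a point with $R\coloneqq d(\gamma_0,y)>0$. If $\lambda,k\in\R$ satisfy
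\begin{equation}\label{eq:jet}
d(\gamma_s,y)\geq R+\lambda s+\tfrac12ks^2+o(s^2)\qquad\text{as }s\to0\,,
\end{equation}
then $|\lambda|\leq1$ and
\begin{equation}\label{eq:hessian}
k\leq(1-\lambda^2)\,\frac{\ell''(0)}{\ell'(R)}\,.
\end{equation}
\end{proposition}
\begin{proof}
The bound $|\lambda|\leq1$ follows from $d(\gamma_s,y)\leq R+|s|$. Multiplying $\ell$ by a constant and reversing $\gamma$ if needed, we may assume that $\ell''(0)=1$ and $\lambda\geq0$. Suppose by contradiction that $\ell'(R)k>1-\lambda^2$.

If $\lambda=0$, then
\[
\ell(d(\gamma_s,y))-\ell(s)\geq\ell(R)+\tfrac12\big(\ell'(R)k-1\big)s^2+o(s^2)\,.
\]
The left-hand side thus has a strict local minimum at $s=0$, which (GMP) forbids.

Assume now $\lambda>0$, and fix $\theta>0$ such that
\begin{equation}\label{eq:theta}
\ell'(R)(k-\theta)>1-\lambda^2\,.
\end{equation}
Let $\sigma$, $b$ and $\tau$ be as in Lemma \ref{lem:hinge}. For small $a>0$ the number $t\coloneqq\lambda a-\frac12\theta a^2$ lies in $(0,R)$, so that
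\[
G(u)\coloneqq\ell(d(\sigma_u,\gamma_{-a}))-\ell(u-t)
\]
is quasi-concave on $[0,R]$. Let us estimate $G$ at $0$, $R$ and $b$ as $a\downarrow0$, with $b$ fixed. First,
\[
G(0)=\ell(a)-\ell(t)=(1-\lambda^2)\frac{a^2}2+o(a^2)\,.
\]
Next, by \eqref{eq:jet} with $s=-a$,
\[
G(R)\geq\ell\big(R-\lambda a+\tfrac12ka^2+o(a^2)\big)-\ell\big(R-\lambda a+\tfrac12\theta a^2\big)=\ell'(R)(k-\theta)\frac{a^2}2+o(a^2)\,.
\]
Finally, by \eqref{eq:hinge} and the identity $\ell'(\tau)=\lambda\ell'(b)$,
\begin{align*}
G(b)&\leq\big[\ell(\tau-a)-\ell(\tau)\big]-\big[\ell(b-t)-\ell(b)\big]\\
&=\Big[-\lambda\ell'(b)a+\ell''(\tau)\frac{a^2}2\Big]-\Big[-\ell'(b)t+\ell''(b)\frac{t^2}2\Big]+o(a^2)\\
&=\big(\ell''(\tau)-\lambda^2\ell''(b)-\theta\ell'(b)\big)\frac{a^2}2+o(a^2)\,.
\end{align*}
Since $G(b)\geq\min\{G(0),G(R)\}$, these three estimates and \eqref{eq:theta} yield
\begin{equation}\label{eq:contradiction}
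\ell''(\tau)-\lambda^2\ell''(b)-\theta\ell'(b)\geq1-\lambda^2\,.
\end{equation}
This holds for every small $b>0$, with the same $\theta$. But $\ell$ is even and $C^4$, and $0<\tau\leq b$. Hence $\ell''(\tau)$ and $\ell''(b)$ are both $1+O(b^2)$, while $\ell'(b)=b+O(b^3)$. Then \eqref{eq:contradiction} reads $-\theta b+O(b^2)\geq0$, which is false for small $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Suppose that $\kappa\in\R$ and $r_0\in(0,\infty]$ satisfy $2r_0\leq\varpi_\kappa$ and
\begin{equation}\label{eq:cot}
\frac{\ell''(0)}{\ell'(r)}\leq\frac{\sn_\kappa'(r)}{\sn_\kappa(r)}\qquad\text{for }0<r<r_0\,.
\end{equation}
We claim that $(\gamma,y)$ satisfies the $\kappa$-comparison whenever $\gamma\colon[a,b]\to B(y,r_0)$ is a geodesic.

Since $b-a<\varpi_\kappa$, we can pick $\Lambda>0$ with $\Lambda^2>\kappa$ and $\Lambda(b-a)<\pi$. The function $\omega(s)=\cos\big(\Lambda(s-\frac{a+b}2)\big)$ is then positive on $[a,b]$ and satisfies $\omega''+\kappa\omega<0$. If \eqref{eq:comparison} fails, then $(h-\bar h)/\omega$ attains a negative minimum $-\eps$ at some $s_*\in(a,b)$. The smooth function $\phi=\bar h-\eps\omega$ touches $h$ from below at $s_*$, and
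\begin{equation}\label{eq:strict}
\phi''+\kappa\phi>1\,.
\end{equation}
Let $R=d(\gamma_{s_*},y)$. If $R=0$, then $h(s)=\md_\kappa(s-s_*)$, so that $\phi(s_*)=0$ and $\phi''(s_*)\leq1$. This contradicts \eqref{eq:strict}. If $R>0$, then $\rho=\md_\kappa^{-1}\circ\,\phi$ is smooth near $s_*$ and touches $d(\gamma_s,y)$ from below there. By Proposition \ref{prop:hessian} and \eqref{eq:cot} we have at $s_*$
\[
\phi''=\sn_\kappa'(R)\rho'^2+\sn_\kappa(R)\rho''\leq\sn_\kappa'(R)=1-\kappa\phi\,,
\]
which again contradicts \eqref{eq:strict}. The claim is proved.

When $\ell(r)=r^2$, \eqref{eq:cot} holds with $\kappa=0$ and $r_0=\infty$, and we are done. For a general nondegenerate profile we have, as $r\downarrow0$,
\[
\frac{\ell''(0)}{\ell'(r)}=\frac1r-\frac{\kappa_\ell}3\,r+o(r),\qquad\frac{\sn_\kappa'(r)}{\sn_\kappa(r)}=\frac1r-\frac\kappa3\,r+o(r)\,.
\]
So for each $\kappa<\kappa_\ell$, \eqref{eq:cot} holds with some small $r_0$. By the globalization theorem $X$ has curvature at least $\kappa$. It remains to let $\kappa\uparrow\kappa_\ell$ in \eqref{eq:comparison}.
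\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The quasi-convexity in the statement is (GMP) for $\ell(r)=r^2$, so one implication is Theorem \ref{thm:curv}. Conversely, in nonnegative curvature $d^2(\gamma_s,y)-(s-t)^2$ is concave in $s$ for every $t$, as noted in \cite[Section 2.3]{LTV}.
\end{proof}

\begin{remark}
In Euclidean space with $\ell(r)=r^2$, and in hyperbolic space with $\ell=\log\cosh$ (Example \ref{ex:hyperbolic}), the bound \eqref{eq:hessian} is attained and the curvature equals $\kappa_\ell$. Neither constant can therefore be improved in general. Let us also mention that Su, Sun and Wang \cite{SSW} characterized curvature bounds by a comparison for right triangles, in spaces already known to be Alexandrov spaces. Here no such information is available at the outset.
\end{remark}

\subsection{Powers of the distance}\label{ssec:powers}

In $\R^n$ with $n\geq2$, the cost $|x-y|^p$ with $p>1$ violates the MTW condition unless $p=2$; see \cite{Loeper09,TW}. The two uses of (GMP) made above show that no change of geometry can repair this.

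\begin{theorem}\label{thm:powers}
Let $1<p<\infty$ with $p\neq2$. A geodesic space satisfying \textup{(GMP)} for the cost $d^p$ is isometric to an interval (possibly unbounded or reduced to a point) or to a circle.
\end{theorem}
\begin{proof}
Let $\ell(r)=|r|^p$. We first show that for every geodesic $\gamma\colon[-L,L]\to X$, the ball $B(\gamma_0,L/4)$ is contained in the image of $\gamma$. Suppose that some point $y$ of this ball is not on $\gamma$, and set $\lambda=1/4$. The function $d(\gamma_s,y)-\lambda s$ is smaller than $L/4$ at $s=0$ and larger than $L/2$ at $s=\pm L$, so it attains its minimum in the interior. Shifting the parameter, we obtain a geodesic $\gamma\colon[-\delta,\delta]\to X$ such that
\[
d(\gamma_s,y)\geq R+\lambda s\quad\text{for }|s|\leq\delta,\qquad R=d(\gamma_0,y)>0\,.
\]
Let $\sigma$ be a geodesic from $\gamma_0$ to $y$. Fix $\alpha,\beta>0$ and $\lambda'\in(\lambda,1)$, and set $a=\eps\alpha$ and $b=\eps\beta$ with $\eps>0$ small. The function
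\[
G(u)=\ell(d(\sigma_u,\gamma_{-a}))-\ell(u-\lambda'a)
\]
is quasi-concave on $[0,R]$. We have $G(0)=O(\eps^p)$, whereas
\[
G(R)\geq\ell(R-\lambda a)-\ell(R-\lambda'a)=\ell'(R)(\lambda'-\lambda)\alpha\,\eps+o(\eps)\,.
\]
For small $\eps$ we thus have $G(R)>G(0)$, and hence $G(b)\geq G(0)$. This is a lower bound on $\ell(d(\sigma_b,\gamma_{-a}))$. Lemma \ref{lem:hinge} gives an upper bound on the same quantity, with $\tau=\hat\lambda b$ and $\hat\lambda\coloneqq\lambda^{1/(p-1)}$. Combining the two, dividing by $\eps^p$ and letting $\lambda'\downarrow\lambda$, we find
\begin{equation}\label{eq:powers}
|\beta-\lambda\alpha|^p+(1-\lambda^p)\alpha^p\leq|\alpha-\hat\lambda\beta|^p+(1-\hat\lambda^p)\beta^p\qquad\text{for all }\alpha,\beta>0\,.
\end{equation}
If $p>2$, take $\alpha=1$ and let $\beta\downarrow0$. Then \eqref{eq:powers} becomes
\[
1-p\lambda^{p-1}\beta\leq1-p\hat\lambda\beta+o(\beta)\,.
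\]
This forces $\lambda^{p-1}\geq\lambda^{1/(p-1)}$, which is false because $\lambda<1$. If $p<2$, take $\beta=1$ and let $\alpha\downarrow0$. Since $\hat\lambda^{p-1}=\lambda$, \eqref{eq:powers} becomes
\[
1-p\lambda\alpha+(1-\lambda^p)\alpha^p\leq1-p\lambda\alpha+O(\alpha^2)\,,
\]
which is false as well. This proves the inclusion.

Assume now that $X$ is not a point, and let $U$ be the set of all interior points of geodesics. By what we have just shown, $U$ is locally isometric to $\R$. It is dense in $X$, and it contains every geodesic joining two of its points. Hence $U$ is a connected one-dimensional Riemannian manifold endowed with its length distance, that is, an open interval or a circle. The space $X$ lies between $U$ and its completion, so it is an interval or a circle.
\end{proof}

\section{Discontinuity of optimal maps}\label{sec:transport}

\subsection{Continuity forces the Loeper property}

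In this section $(X,d)$ is a proper geodesic space and $c=\ell(d)$ for some profile $\ell$. The set $\Pc(X)$ of Borel probability measures carries the narrow topology, which is metrizable. We write $\Tc_c(\mu,\nu)$ for the infimum of $\int c\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. A plan is \emph{induced by} a map $T$ if it equals $(\Id,T)_\#\mu$.

\begin{theorem}\label{thm:open}
Suppose that $(X,c)$ is not a Loeper space. Then there is a nonempty open set $\Uc\subset\Pc(X)\times\Pc(X)$ with the following property. If $(\mu,\nu)\in\Uc$, $\supp\mu=X$ and $\Tc_c(\mu,\nu)<\infty$, then no optimal plan between $\mu$ and $\nu$ is induced by a continuous map $X\to X$.
\end{theorem}

As in Loeper's counterexamples \cite{Loeper09}, \cite[Chapter 12]{Villani09}, we approximate a transport onto two Dirac masses. Since nothing is known about the potentials in our setting, we rely on c-monotonicity alone.

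\begin{proof}
Choose $x_0,x_1,\yb$ such that $x_0$ and $x_1$ lie in different components of $S\coloneqq S(x_0,x_1;\yb)$. The set $S$ is closed, and it is bounded by Lemma \ref{lem:thales}, so it is compact. In a compact metric space, two distinct components are separated by a subset which is both open and closed. We can thus write $S=S_0\cup S_1$, with $S_0\ni x_0$ and $S_1\ni x_1$ compact and
\[
2\eta\coloneqq\dist(S_0,S_1)>0\,.
\]
Fix a probability measure $m_0$ with full support, and define
\[
\mu_\infty=\tfrac23\delta_\yb+\tfrac13m_0,\qquad\nu_\infty=\tfrac12\delta_{x_0}+\tfrac12\delta_{x_1}\,.
\]
We claim that some neighborhood $\Uc$ of $(\mu_\infty,\nu_\infty)$ has the stated property. If not, there are pairs $(\mu_k,\nu_k)\to(\mu_\infty,\nu_\infty)$, with $\supp\mu_k=X$ and finite transport cost, and continuous maps $T_k$ inducing optimal plans. The support of the $k$-th plan is the whole graph of $T_k$. For a continuous nonnegative cost, the support of an optimal plan of finite cost is c-cyclically monotone \cite[Theorem 6.1.4]{AGS}. Therefore
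\begin{equation}\label{eq:monotone}
c(T_kz,z)-c(T_kz,y)\leq c(T_ky,z)-c(T_ky,y)\qquad\text{for all }y,z\in X\,.
\end{equation}

Let us record two consequences of the narrow convergence.
\begin{enumerate}[(a)]
\item For each $y\in X$ there are points $y_k\to y$ with $\dist(T_ky_k,\{x_0,x_1\})\to0$. Indeed, for every $\eps>0$ we have $\liminf_k\mu_k(B(y,\eps))>0$, while the $\nu_k$-measure of the complement of $B(x_0,\eps)\cup B(x_1,\eps)$ tends to zero.
\item For $i=0,1$ there are points $z_k^i\to\yb$ with $T_kz_k^i\to x_i$. Indeed, for every $\eps>0$ we have $\liminf_k\mu_k(B(\yb,\eps))\geq\frac23$ and $\liminf_k\mu_k\big(T_k^{-1}B(x_i,\eps)\big)\geq\frac12$, so these two sets intersect for large $k$.
\end{enumerate}

Along a geodesic from $z_k^0$ to $z_k^1$, the continuous function $z\mapsto\dist(T_kz,S_0)$ goes from $o(1)$ to at least $2\eta-o(1)$. For large $k$ it takes the value $\eta$ at some point $z_k$, and $z_k\to\yb$. Since $X$ is proper we may assume that $T_kz_k$ converges to a point $x$. We have $\dist(x,S_0)=\eta$, and so $x\notin S$.

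Now let $y\in X$ and take $y_k$ as in (a). Along a further subsequence, $T_ky_k\to x_i$ for some $i\in\{0,1\}$. Passing to the limit in \eqref{eq:monotone} at the points $y_k$ and $z_k$ gives
\[
c(x,\yb)-c(x,y)\leq c(x_i,\yb)-c(x_i,y)\,.
\]
As $y$ is arbitrary, this means that $x\in S$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to find regular densities in the open set $\Uc$. Fix a point $o\in X$.

\begin{lemma}\label{lem:dense}
Let $m$ be a locally finite Borel measure with full support. The probability measures $\rho\,m$, with $\rho$ continuous, positive and such that $\int\ell(2d(o,\cdot))\rho\,dm<\infty$, are dense in $\Pc(X)$. If $X$ is a smooth manifold, then $\rho$ can be taken smooth.
\end{lemma}
\begin{proof}
Let $(\chi_j)$ be a countable, locally finite partition of unity by compactly supported functions, smooth in the manifold case. If the numbers $\eps_j>0$ decrease fast enough, then $\rho_*=\sum_j\eps_j\chi_j$ is positive and $\int\big(1+\ell(2d(o,\cdot))\big)\rho_*\,dm<\infty$. We normalize $\rho_*$ to be a probability density. Finitely supported measures are dense in $\Pc(X)$. Since $m$ has full support, each of them is a limit of measures $\rho\,m$ with $\rho$ compactly supported and continuous (or smooth). It then suffices to replace $\rho$ by $(1-\eps)\rho+\eps\rho_*$ with $\eps$ small.
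\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $c(x,y)\leq\ell(2d(o,x))+\ell(2d(o,y))$, any two measures given by Lemma \ref{lem:dense} have finite transport cost. They also have full support. By Theorem \ref{thm:open} and the lemma, the assumption forces $(X,c)$ to be a Loeper space. By Proposition \ref{prop:gmp} it satisfies (GMP). A proper space is complete, so (i) follows from Theorem \ref{thm:curv} and (ii) follows from Theorem \ref{thm:powers}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sub-Riemannian and Finsler manifolds}

Let $M$ be a connected smooth manifold of dimension $n\geq2$. A \emph{sub-Finsler structure} on $M$ consists of a smooth bracket-generating subbundle $D\subset TM$ together with a continuous family of norms $\|\cdot\|_x$ on its fibers. The distance $d$ is the infimum of the lengths of curves tangent to $D$, and it induces the manifold topology. The structure is \emph{sub-Riemannian} if all the norms are Euclidean, \emph{reversible Finsler} if $D=TM$, and \emph{Riemannian} if both conditions hold. We assume that $(M,d)$ is complete, so that it is a proper geodesic space \cite[Section 2.5]{BBI}. Densities refer to any smooth positive measure.

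The following fact is well known, and we include the argument for completeness.

\begin{lemma}\label{lem:nobound}
If $(M,d)$ has curvature at least $\kappa$ for some $\kappa\in\R$, then the structure is Riemannian.
\end{lemma}
\begin{proof}
In a complete geodesic space with a lower curvature bound, the Hausdorff dimension of a nonempty open subset equals its topological dimension \cite{BGP}, \cite[Chapter 15]{AKP}. Here that dimension is $n$. Let $D=D^1\subset D^2\subset\cdots$ be the flag generated by iterated brackets, and set $D^0=0$. On some nonempty open set, each $D^i$ has constant rank $n_i$. The distance $d$ is locally bi-Lipschitz to a sub-Riemannian distance. By Mitchell's theorem \cite{Mitchell}, \cite[Chapter 2]{Montgomery}, this open set has Hausdorff dimension $\sum_ii\,(n_i-n_{i-1})$. The sum exceeds $n$ unless $n_1=n$. Hence $D=TM$.

Fix $x\in M$. By continuity of the norms, the pointed spaces $(M,d/\eps,x)$ converge to $(T_xM,\|\cdot\|_x,0)$ as $\eps\downarrow0$. Lower curvature bounds pass to such limits \cite[Section 10.7]{BBI}, so this normed space has nonnegative curvature. The comparison at the midpoint of the segment $[u,v]$, with $y=0$, reads
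\[
\|u+v\|_x^2+\|u-v\|_x^2\geq2\|u\|_x^2+2\|v\|_x^2\,.
\]
Applying it to $u+v$ and $u-v$ gives the opposite inequality. The norm thus satisfies the parallelogram law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subfinsler}]
By Lemma \ref{lem:nobound} the space has no lower curvature bound. It is not an interval or a circle either, since $n\geq2$. So the assumption of Theorem \ref{thm:main} fails for some pair of smooth positive densities.
\end{proof}

For closed manifolds we obtain a full classification. Following \cite{FRV}, say that the \emph{transport continuity property} holds if any two probability densities bounded away from zero and infinity admit an optimal plan induced by a continuous map.

\begin{corollary}\label{cor:classification}
Let $M$ be a closed sub-Finsler manifold of dimension at least two, whose norm is smooth away from the zero section of $D$, and let $p>1$. The transport continuity property holds for the cost $d^p$ if and only if $p=2$, the structure is Riemannian, and it satisfies the weak MTW condition.
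\end{corollary}
\begin{proof}
Assume the property. Theorem \ref{thm:main} gives $p=2$ and nonnegative curvature. By Lemma \ref{lem:nobound} the structure is Riemannian, and the metric tensor is smooth by polarization. On a closed Riemannian manifold the transport continuity property implies the weak MTW condition \cite{Loeper09,FRV}.

The converse is the main result of the preprint \cite{OpenAI2}: on a closed connected Riemannian manifold of dimension at least two satisfying the weak MTW condition, the quadratic optimal map between densities bounded away from zero and infinity has a representative which is a bi-H\"older homeomorphism.
\end{proof}

This converse is the only place where we rely on \cite{OpenAI2}.

\begin{example}[The Heisenberg group]
In the first Heisenberg group, the failure of nonnegative curvature can be seen by hand. Horizontal curves in $\R^3$ are those with $\dot x_3=\frac12(x_1\dot x_2-x_2\dot x_1)$, and their length is that of their projection to the plane. The line $\gamma_s=(s,0,0)$ is minimizing on every interval. Let $y=(0,0,1)$ and $g(s)=d^2(\gamma_s,y)-s^2$. Projecting to the plane shows that $g\geq0$, and clearly $g(0)>0$.

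For $s>0$, consider the planar broken line from $(0,0)$ to $(s,0)$ through $(s/2,2/s)$. Its horizontal lift starting at $y$ ends at $\gamma_s$, so that $g(s)\leq16/s^2$. Thus $g$ is nonnegative and nonconstant on $\R$, and it cannot be concave. By Theorem \ref{thm:main}, there are smooth positive densities on $\R^3$ for which the quadratic optimal transport of \cite{AR} is not given by a continuous map.
\end{example}

\subsection{Ricci curvature bounds}

Theorem \ref{thm:main} applies to $\mathrm{RCD}(K,N)$ spaces with $N<\infty$, and in particular to Ricci limit spaces, since these are proper and geodesic. If quadratic optimal maps between continuous positive densities are always continuous on such a space, then it is an Alexandrov space of nonnegative curvature. One cannot go further and conclude that the space is a smooth manifold. Indeed the transport continuity property holds on every convex body in $\R^n$, including polytopes \cite{Caffarelli}.

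\subsection{Power diagrams}

The Loeper property can also be read off from semi-discrete transport. Given finitely many sites $y_j\in X$ and weights $w_j\in\R$, the cells of the associated \emph{power diagram} are the sets
\[
\{x\in X: d^2(x,y_j)-w_j\leq d^2(x,y_k)-w_k\text{ for all }k\}.
\]

\begin{corollary}
Let $X$ be a compact geodesic space in which every nonempty cell of every power diagram is connected. Then $X$ has nonnegative curvature in the sense of Alexandrov.
\end{corollary}
\begin{proof}
Take $c=d^2$, fix $x_0,x_1,\yb$, and give each site $y$ the weight $w(y)=\min_{i}[c(x_i,y)-c(x_i,\yb)]$. For a finite set $E\ni\yb$, let $S_E$ be the cell of $\yb$ in the diagram with sites $E$. The sets $S_E$ are compact and connected, and they decrease as $E$ increases. Their intersection is $S(x_0,x_1;\yb)$, which is therefore connected. We conclude by Proposition \ref{prop:gmp} and Theorem \ref{thm:curv}.
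\end{proof}

\end{document}
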